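# Exact thresholds and limiting errors for detecting planted structure in circular data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ameen and Hajek introduced four detection problems for circular data and bounded their thresholds, leaving gaps that range from constant to polynomial factors. We close these gaps. For the two flat models we determine the optimal error probability up to $o(1)$, including inside the critical window, for every signal strength and every planted size $2\le K\le N/2$. For the two community models we find the threshold for every size $3\le k\le n$. When $k\to\infty$, above an explicit level the community is detectable, and below it the graph structure gives asymptotically no help at all.

## 1. The problem and earlier results

Identify the circle with $\mathbb R/\mathbb Z=[-\frac12,\frac12)$. The signal density is either an *arc* ("hard cluster") or a *von Mises* density:
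$$f(x)=\tau^{-1}\mathbf 1\{|x|\le \tau/2\}\quad(0<\tau<1),\qquad\text{or}\qquad f(x)=e^{\kappa\cos 2\pi x}/I_0(\kappa)\quad(\kappa>0).$$
Write $f_\theta=f(\cdot-\theta)$. Under the null law $Q$, all observations are independent and uniform. Under the alternative $P$, a uniform phase $\Theta$ and a uniform set $S$ are drawn, and the observations belonging to $S$ have density $f_\Theta$ instead.

* In the **flat model** there are $N$ observations, and $S$ consists of $K$ of them.
* In the **community model** there is one observation on each of the $M=\binom n2$ edges of a complete graph. Here $S$ is a set of $k$ vertices, and the $m=\binom k2$ edges inside it belong to $S$.

Let $T=\mathrm{TV}(P,Q)$, written $T_{\rm flat}(N,K)$ or $T_{\rm com}(n,k)$ when needed. The least possible sum of the two error probabilities is $1-T$. So strong detection means $T\to1$, and weak detection is impossible when $T\to0$. Put $D=\int f\log f$.

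The best previous results for these models are those of Ameen and Hajek [1]. The table compares their bounds with the thresholds proved here.

| Model and scaling | Impossible [1] | Possible [1] | Threshold |
|---|---|---|---|
| Flat arc, $K=N^\alpha$, $\alpha<\frac12$, $\tau^{-1}=cN\log N/K^2$ | $c<1-2\alpha$ | $c>2$ | $c=2(1-2\alpha)$ |
| Flat von Mises, same $K$, $\sqrt\kappa=cN\log N/K^2$ | $c<\frac{1-2\alpha}{2\sqrt\pi}$ | $c>c_0$ | $c=\frac{2(1-2\alpha)}{\sqrt\pi}$ |
| Community arc, $k=n^\alpha$, $\alpha\le\frac23$, $1-\tau=c\log n/k$ | $c<2(1-2\alpha)$ | $c>2(1-\alpha)$ | $c=2(1-\alpha)$ |
| Community arc, $k=n^\alpha$, $\frac23<\alpha<1$ | $1-\tau\ll n/k^3$ | $1-\tau\gtrsim\log n/k$ | $1-\tau=8(2\alpha-1)\frac{n^2\log n}{k^4}$ |
| Community von Mises, $k\sim c\log n$ | $c\log\frac{I_0(2\kappa)}{I_0(\kappa)^2}<2$ | $c\frac{I_1(\kappa)^2}{I_0(\kappa)^2}>2$ | $cD=2$ |
| Community von Mises, $k=n^\alpha$, $\alpha<\frac23$, $\kappa^2=c\log n/k$ | $c<4(1-2\alpha)$ | $c>8$ | $c=8(1-\alpha)$ |

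The formula defining $c_0$ in [1] evaluates to about $1.268$. The value $0.5057$ printed there is a numerical slip.

Sharp results are known for several related models.

* For a bump on an interval of unknown position, in Gaussian noise or in an i.i.d. sample, the leading-order boundary $\sqrt{2\log(1/\text{length})}$ is known [7, 8, 13]. It predicts the constant in the first row.
* For a community with no unknown phase, the boundary $kD\sim2\log(n/k)$ is known for Gaussian and Bernoulli detection [6, 2] and for weak recovery [9]. Detection with general edge laws is treated up to subpolynomial factors in [4].
* Exact limiting errors and infinitely divisible limits are known for independent Gaussian channels [5, 11, 12]. A critical window was recently found for planted stars [14].

Our results go beyond leading-order constants. They give the limiting error in the flat models, cover small planted sets where Gaussian approximation fails, and show that the unknown phase changes the order of the threshold for large arc communities.

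## 2. Results

Let $Y\sim f$ and let $U$ be uniform. In the flat model put
$$p=K/N,\qquad g=1-p+pf,\qquad \mathcal I=N\!\int g\log g,\qquad V=K\operatorname{Var}\log g(Y)+(N-K)\operatorname{Var}\log g(U).$$
Define the width $w=\tau(1-\tau)$ for arcs and $w=\kappa^{-1/2}$ for von Mises densities. Put $H=\log(1/w)$.

Three limit functions occur. The first is the standard normal distribution function $\Phi$.

For the second, let $\Xi$ be a $[0,\infty]$-valued random variable. Let $\mathcal Y$ be $\Pr(\Xi=0)$ plus the sum of the points of a Poisson process on $(0,\infty)$ with intensity $x^{-1}\Pr(\Xi\in dx)$. Then
$$E e^{-t\mathcal Y}=\exp\Big(-\int_0^tEe^{-s\Xi}\,ds\Big).\tag{1}$$
Set $\Psi(\Xi)=E(1-\mathcal Y)_+$. By (1), $\Psi$ is continuous under weak convergence on $[0,\infty]$, with $\Psi(0)=0$ and $\Psi(\infty)=1$. For $j\ge2$ let
$$\Xi_j=\tau^{1-j}\beta_j\ \ \text{(arc)},\qquad \Xi_j=j^{-1/2}(2\pi\kappa)^{(j-1)/2}e^{-\gamma_j}\ \ \text{(von Mises)},$$
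where $\beta_j\sim\mathrm{Beta}(2,j-1)$ and $\gamma_j\sim\mathrm{Gamma}(\frac{j-1}2,1)$.

For the third, let $\mathbb W$ be Gaussian white noise on the circle. For $h\in L^2$ put $\mathcal L_h=\int e^{\mathbb W(h_\theta)-\|h\|_2^2/2}\,d\theta$.

**Theorem 1 (flat models).** Let $N\to\infty$ and $2\le K\le N/2$.

(a) Suppose $K\to\infty$ and $w\to0$, and for arcs also $Nw\to\infty$. Then
$$T=\Phi\Big(\frac{\mathcal I-H}{\sqrt V}\Big)+o(1).$$

(b) If $K$ is fixed, then $T=\Psi\big(\Xi_K/\binom NK\big)+o(1)$.

(c) For arcs with $K\to\infty$ and $N\tau=O(1)$,
$$T=\Psi\Big(\tbinom{K+B}K\,\Xi_K\big/\tbinom NK\Big)+o(1),$$
where $B\sim\mathrm{Poisson}(N\tau)$ is independent of $\Xi_K$. For arcs with $N(1-\tau)=O(1)$, $T\to0$.

(d) If $w$ is bounded away from $0$, then $T=E(1-\mathcal L_h)_++o(1)$ with $h=K(f-1)/\sqrt N$. This part holds for all $K\le N$.

Every parameter sequence has a subsequence in one of these cases, so the description is exhaustive.

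**Theorem 2 (community models).** Let $n\to\infty$ and $3\le k\le n$. Fix $\varepsilon>0$ and put
$$D^\star=\frac{k\log(en/k)}{m-1},\qquad v=\min(1,D^\star).$$

(a) If $k$ is fixed, then $T_{\rm com}=\Psi\big(\Xi_m/\binom nk\big)+o(1)$.

(b) If $k\to\infty$ and $D\ge D^\star+\varepsilon v$, then $T_{\rm com}\to1$.

(c) If $k\to\infty$ and $D\le D^\star-\varepsilon v$, then
$$T_{\rm com}(n,k)=T_{\rm flat}\Big(\tbinom n2,\tbinom k2\Big)+o(1).$$

In case (c), an asymptotically optimal test may ignore which edge carries which angle. For growing $k$ we do not determine the error inside the window $D=D^\star+o(v)$. Section 7 derives explicit thresholds, including those in the table.

## 3. Preliminaries

The letters $c,C$ denote positive constants that may depend on fixed auxiliary parameters. We pass to subsequences freely, since it suffices to prove each limit along a further subsequence of any subsequence.

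Let
$$F=\max f,\qquad \rho(u)=\int ff_u,\qquad \chi=\|f-1\|_2^2.$$
Then $\int\rho=1$, $\rho\le\rho(0)\le F$ and $|\rho-1|\le\chi$. Since $f$ is unimodal, $\mathrm{TV}(f,f_u)\le F|u|$.

Write $P_S$ for the alternative given $S$, and $P_\theta$ for the alternative given $\Theta=\theta$. Let $L_\theta=dP_\theta/dQ$. For a set $A$ of indices or vertices, let $W_A=\int\prod_i f_\theta(X_i)\,d\theta$, where the product is over the observations belonging to $A$. Then
$$L:=\frac{dP}{dQ}=\int L_\theta\,d\theta=E_SW_S,\qquad E_Q[W_SW_{S'}]=\int\rho^J,$$
where $J$ counts the observations belonging to both $S$ and $S'$. Throughout, $S'$ is an independent copy of $S$. By symmetry, the law of $L$ under $P$ is unchanged by conditioning on $S$ or $\Theta$.

If $0\le\tilde L\le L$, then
$$T=E_Q(1-L)_+\le1-E_Q\tilde L+(\operatorname{Var}_Q\tilde L)^{1/2}.\tag{2}$$
For independent uniform $K$-subsets of an $N$-set, Hoeffding's comparison with the binomial law [10, Theorem 4] gives
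$$Ez^{|S\cap S'|}\le\exp\big(K^2(z-1)/N\big)\qquad(z\ge0).\tag{3}$$

A von Mises density is $f=Fe^{-q}$, where $q(x)=2\kappa\sin^2\pi x\in[8\kappa x^2,2\pi^2\kappa x^2]$. We use the following standard consequences.

* For $\kappa\ge1$, $F\asymp\sqrt\kappa$, and each moment of $q(Y)$ and of $\sqrt\kappa\,|Y|$ is bounded.
* As $\kappa\to\infty$, $2\pi\sqrt\kappa\,Y\Rightarrow N(0,1)$, $F\sim\sqrt{2\pi\kappa}$, $\chi\sim\sqrt{\pi\kappa}$ and $D=\frac12\log(2\pi\kappa/e)+o(1)$.
* As $\kappa\to0$, $f=1+\kappa\cos2\pi x+O(\kappa^2)$ and $\chi\sim2D\sim\kappa^2/2$.

For both families and $0\le t\le1$,
$$F\le Ce^D,\qquad \operatorname{Var}\log f(Y)\le C\min(1,D),\qquad \log\!\int f^{1+t}\le tD+Ct^2\min(1,D).\tag{4}$$
For arcs this is immediate. For von Mises densities, $\log F-D=Eq(Y)\le C$ and $\operatorname{Var}q(Y)\le C\min(1,\kappa^2)\le C\min(1,D)$. The last inequality in (4) follows by Taylor's theorem, because the second derivative in $t$ is $(1+t)^{-2}\operatorname{Var}q(Y)$, evaluated at concentration $(1+t)\kappa$.

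## 4. The Poisson and white-noise limits

### 4.1 Poisson limits

We use the classical link between size biasing and infinite divisibility (see [3]).

**Lemma 3.** Let $L',\Xi\ge0$ be independent, with laws depending on the problem size. Suppose that, in suitable couplings, $L=L'+o_P(1)$ under $Q$ and $L=L'+\Xi+o_P(1)$ under $P$. Then $T=\Psi(\Xi)+o(1)$.

*Proof.* Since $E_QL=1$, we may assume that $L'\Rightarrow\mathcal Y<\infty$ and that $\Xi\Rightarrow\Xi_\infty$ in $[0,\infty]$. Let $\varphi(t)=Ee^{-t\mathcal Y}$. For $t>0$, the identity $E_QLe^{-tL}=E_Pe^{-tL}$ becomes, in the limit,
$$-\varphi'(t)=\varphi(t)\,Ee^{-t\Xi_\infty}.$$
So $\mathcal Y$ has the law (1) associated with $\Xi_\infty$, and $T=E_Q(1-L)_+\to\Psi(\Xi_\infty)$. ∎

**Proof of Theorems 1(b) and 2(a).** We treat both together, writing $(n,k,m)=(N,K,K)$ in the flat case. Let $j_s$ be the number of observations belonging to an $s$-set, so $j_s=s$ or $j_s=\binom s2$. Fix $S$ and let $\Xi=W_S/\binom nk$ under $P_S$.

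We first identify $\Xi$. For arcs with $\tau\le\frac12$, the variable $\tau^{m-1}W_S$ is one minus the range of $m$ uniform points of $[0,1]$. So $W_S$ has the law of $\Xi_m$. For von Mises densities,
$$W_S=I_0\Big(\kappa\Big|\sum_{j\le m}e^{2\pi iY_j}\Big|\Big)\Big/I_0(\kappa)^m.$$
As $\kappa\to\infty$, we have $\kappa(m-|\sum e^{2\pi iY_j}|)\Rightarrow\frac12\sum(\xi_j-\bar\xi)^2$ with $\xi_j$ independent standard normals. This limit has the law of $\gamma_m$. Since $I_0(x)\sim e^x/\sqrt{2\pi x}$, we can couple so that $W_S=(1+o_P(1))\Xi_m$.

If $F$ stays bounded, both $\Xi$ and $\Xi_m/\binom nk$ tend to $0$. In all cases it therefore suffices to prove $T=\Psi(\Xi)+o(1)$.

If $F^{m-1}/n^k\to\infty$, then $L\ge\Xi\to\infty$ in probability, and both sides tend to $1$. So assume $F^{m-1}=O(n^k)$.

Let $L'$ be the part of $L=\binom nk^{-1}\sum_{S'}W_{S'}$ that comes from sets sharing no observation with $S$. It has the same law under $Q$ and $P_S$, it is independent of $\Xi$, and $E_Q(L-L')\to0$. Since $\int\rho^j\le F^{j-1}$ for $j\ge1$,
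$$E_{P_S}(L-L'-\Xi)\le C\sum_{s<k:\ j_s\ge1}n^{-s+k(j_s-1)/(m-1)}.$$
This tends to $0$ because $(j_s-1)/s$ is strictly increasing in $s$. Apply Lemma 3. ∎

**Proof of Theorem 1(c) for $N\tau=O(1)$.** If $K\ge N^{1/4}$, then
$$K\tbinom NK\tau^{K-1}\le N(N\tau)^{K-1}/(K-1)!\to0.$$
Hence $\Xi_K/\binom NK\to\infty$ in probability, and both sides tend to $1$ as above. Assume now that $K<N^{1/4}$.

If $\nu(\theta)$ counts the points in the arc centred at $\theta$, then $L_\theta=\binom{\nu(\theta)}K/(\binom NK\tau^K)$. Split $\int L_\theta\,d\theta$ into a near part $\Xi$ over $|\theta|\le\tau$, a middle part over $\tau<|\theta|\le2\tau$, and a far part. The first two have $Q$-mean $2\tau$. The middle part has $P_0$-mean at most $2\tau$, since $\rho(\theta)=0$ there.

The near part depends only on the points in $A=[-\frac{3\tau}2,\frac{3\tau}2]$, and the far part only on the other points. Generate the points in $A$ first. Take the others from an independent i.i.d. sequence that is uniform on $A^c$. Let $L'(r)$ be the far part computed from the first $r$ terms of that sequence. It is nondecreasing in $r$, and
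$$EL'(r)=(1-4\tau)(1-3\tau)^{-K}\tbinom rK\big/\tbinom NK\to1$$
uniformly for $N-2N^{1/4}\le r\le N$. Under both $Q$ and $P_0$, with high probability $A$ contains at most $2N^{1/4}$ points. So the far part is $L'(N)+o_P(1)$ under both laws, and Lemma 3 gives $T=\Psi(\Xi)+o(1)$.

It remains to identify $\Xi$ under $P_0$. Let $B$ count the unplanted points in the true arc. Its law is within $o(1)$ of $\mathrm{Poisson}(N\tau)$ in total variation. With high probability:

* no unplanted point is within $\tau/\sqrt K$ of an endpoint of the true arc;
* each end segment of that arc of length $\tau/\sqrt K$ contains more planted points than there are unplanted points in $A$.

On this event $L_\theta=0$ for $\tau/\sqrt K\le|\theta|\le\tau$. For smaller $|\theta|$ we have $\nu(\theta)=K+B-i(\theta)$, where $i(\theta)$ counts the planted points lost by shifting the arc.

The set $\{i=0\}$ has length $\tau\beta_K$, independently of $B$. The set $\{1\le i\le B\}$ consists of $2B$ spacings, so it has length $O_P(\tau/K)$, and on it $L_\theta\le L_0B/(K+B)$. Where $i>B$ we have $L_\theta=0$. Since $1/(K\beta_K)=O_P(1)$,
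$$\Xi=(1+o_P(1))\,\tau\beta_KL_0=(1+o_P(1))\tbinom{K+B}K\Xi_K\big/\tbinom NK.\qquad∎$$

The case $N(1-\tau)=O(1)$ follows from (10) below.

### 4.2 The white-noise limit

**Lemma 4.** Consider either model, writing $(N,K)=(M,m)$ in the community case. Suppose $K(f-1)/\sqrt N\to h$ in $L^2$. Suppose also that some $0\le\tilde L\le L$ satisfies
$$E_Q\tilde L\to1,\qquad \limsup E_Q\tilde L^2\le\int e^{\langle h,h_u\rangle}du.$$
Then $T\to E(1-\mathcal L_h)_+$.

*Proof.* The last integral equals $E\mathcal L_h^2$. Let $e_1,\dots,e_d$ be the first $d$ nonconstant functions of the real trigonometric orthonormal basis. Put
$$\zeta=\Big(N^{-1/2}\sum_ie_j(X_i)\Big)_{j\le d},\qquad \zeta_\infty=(\mathbb W(e_j))_{j\le d}.$$
Under $Q$, $\zeta\Rightarrow\zeta_\infty$. Given $(S,\theta)$, the covariance of $\zeta$ differs from the identity by $O(K\|f-1\|_2/N)=o(1)$. The central limit theorem then gives $\zeta\Rightarrow\zeta_\infty+(\langle h_\theta,e_j\rangle)_j$.

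By the Gaussian shift formula, every bounded continuous $\psi$ satisfies
$$E_Q[\tilde L\psi(\zeta)]=E_P\psi(\zeta)+o(1)\to E[\mathcal L_h\psi(\zeta_\infty)].$$
Expanding the square gives
$$\limsup E_Q(\tilde L-\psi(\zeta))^2\le E(\mathcal L_h-\psi(\zeta_\infty))^2.$$
Since $\int h=0$, the variable $\mathcal L_h$ is a function of $(\mathbb W(e_j))_{j\ge1}$. So the right side can be made arbitrarily small by choosing $d$ and $\psi$. The lemma follows, because $E_Q|L-\tilde L|\to0$ and $E_Q(1-\psi(\zeta))_+\to E(1-\psi(\zeta_\infty))_+$. ∎

**Proof of Theorem 1(d).** When $w$ is bounded below, the functions $(f-1)/\sqrt\chi$ form a relatively compact subset of $L^2$. Their first cosine coefficients are bounded away from $0$. Note also that $E(1-\mathcal L_h)_+$ is the total variation distance between white noise and white noise shifted by $h_\Theta$. In particular it is continuous in $h$.

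If $\|h\|_2$ is bounded, we may assume that $h$ converges. By (3), $E_QL^2\le\int e^{K^2(\rho(u)-1)/N}du$, so Lemma 4 applies with $\tilde L=L$.

If $\|h\|_2\to\infty$, consider $N^{-1/2}\sum_je^{2\pi iX_j}$. Under $Q$ it has second moment $1$. Given $(S,\theta)$, it has variance at most $1$ and a mean of modulus at least $c\|h\|_2$. Thus $T\to1$. The same test in the white-noise problem shows that $E(1-\mathcal L_h)_+\to1$. ∎

## 5. The cost of the unknown phase

This section concerns flat models, with $\kappa\ge1$ in the von Mises case. We allow all $K\le N$ unless stated otherwise. Put
$$a=pF,\qquad R=wKF\min(1,a).$$
Thus $R=K(1-\tau)\min(1,a)$ for arcs, and $R\asymp K\min(1,a)$ for von Mises densities.

The key step is a nonasymptotic reduction to the known-phase likelihood ratio $L_0$.

**Proposition 5.** For all $t\ge1$,
$$P_0\Big(L_0>\frac{t^3(1+R)}w\Big)-\frac Ct\ \le\ T\ \le\ P_0\Big(L_0>\frac1{t^2(1+R)^2w}\Big)+\frac Ct+C\sqrt w .$$

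*Proof of the lower bound.* We first show that
$$\mathrm{TV}(P_0,P_u)\le C\sqrt{|u|KF\min(1,a)}=C\sqrt{|u|R/w}.\tag{5}$$
Let $d=\mathrm{TV}(f,f_u)\le F|u|$. If $a\ge\frac12$, the bound $\mathrm{TV}(P_0,P_u)\le\min(1,Kd)$ suffices.

Otherwise $K<N/2$. Write $f=(1-d)f^0+df^+$ and $f_u=(1-d)f^0+df^-$, with densities $f^\pm\le F/d$. Condition on the set of planted indices drawn from $f^0$, and let $j\sim\mathrm{Bin}(K,d)$ be the number of other planted indices.

The remaining $N-K+j$ observations form a known-phase flat model with $j$ planted points of density $f^+$ or $f^-$. By (3), each of these two laws is within
$$\min\big(1,\tfrac12\sqrt{e^y-1}\big)\le\sqrt y,\qquad y=\frac{2j^2F}{dN},$$
of the uniform law. Averaging over $j$ gives $\mathrm{TV}(P_0,P_u)\le2K\sqrt{2dF/N}$, which proves (5).

Now take $\lceil t^2(1+R)/w\rceil$ equally spaced phases, and reject if $L_\theta>t^3(1+R)/w$ at one of them. By Markov's inequality, the false alarm probability is at most $2/t$. By (5), moving the true phase to the nearest grid point changes the power by at most $C/t$.

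*Proof of the upper bound.* Let $\tilde L_\theta=\min(L_\theta,\lambda)$ and $\tilde L=\int\tilde L_\theta\,d\theta$. Then $1-E_Q\tilde L\le P_0(L_0>\lambda)$. By (2), it suffices to prove
$$\operatorname{Var}_Q\tilde L=\int\operatorname{Cov}_Q(\tilde L_0,\tilde L_u)\,du\le Cw\big(1+\lambda(1+R)^2\big)\tag{6}$$
and then take $\lambda^{-1}=t^2(1+R)^2w$.

For nearby phases we use
$$\operatorname{Cov}_Q(\tilde L_0,\tilde L_u)\le\lambda E_Q\min(L_0,L_u)\le\lambda.\tag{7}$$

For distant phases we replace one coordinate at a time. For $\mathbf x\in[0,\infty)^N$ let $e(\mathbf x)=E_S\prod_{i\in S}x_i$ and $\varphi=\min(e,\lambda)$. Let $X'$ be an independent copy of $X$, and set
$$\mathbf x=(f(X_j))_{j\le N},\qquad \mathbf y^i=\big(f_u(X_1),\dots,f_u(X_i),f_u(X'_{i+1}),\dots,f_u(X'_N)\big).$$
Then
$$\operatorname{Cov}_Q(\tilde L_0,\tilde L_u)=\sum_{i=1}^NE\big[\varphi(\mathbf x)\big(\varphi(\mathbf y^i)-\varphi(\mathbf y^{i-1})\big)\big].$$
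Condition on everything except $X_i$ and $X_i'$. The $i$th term becomes $\operatorname{Cov}\big(\psi(f(X_i)),\psi'(f_u(X_i))\big)$, where $\psi,\psi'$ are nondecreasing functions on $[0,\infty)$. Since $e$ is multilinear, their Lipschitz constants are at most $\partial_ie(\mathbf x)$ and $\partial_ie(\mathbf y^i)$.

*Arcs.* Here $f$ takes two values, so this conditional covariance is a nonnegative multiple of $\rho(u)-1$. For $|u|\ge\min(\tau,1-\tau)$ we have $\rho(u)=(2\tau-1)_+/\tau^2\le1$, so the covariance is nonpositive. The other phases have measure at most $4w$, and (7) gives (6).

*Von Mises densities.* Subtracting $\psi(0)$ and $\psi'(0)$ shows that the conditional covariance is at most $\rho(u)\,\partial_ie(\mathbf x)\,\partial_ie(\mathbf y^i)$. The expectation of this bound is
$$E\big[\mathbf 1\{i\in S\cap S'\}\,\rho(u)^{|S\cap S'\cap\{1,\dots,i\}|}\big].$$
Summing over $i$ and using (3),
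$$\operatorname{Cov}_Q(\tilde L_0,\tilde L_u)\le E\sum_{j=1}^J\rho(u)^j\le E(1+\rho(u))^J-1\le e^{K^2\rho(u)/N}-1.$$

Every point is at distance at least $|u|/2$ from $0$ or from $u$. Hence $\rho(u)\le2f(u/2)\le2Fe^{-2\kappa u^2}$. Define $u_0$ by $2\kappa u_0^2=\log(2+2Ka)$. For $|u|>u_0$,
$$K^2\rho(u)/N\le e^{-2\kappa(u^2-u_0^2)}\le1,$$
so these phases contribute at most $Cw$ to (6).

If $a\le1$, then by (7) the phases $|u|\le u_0$ contribute at most $2u_0\lambda\le Cw\lambda(1+R)$.

If $a>1$, we use that $E_Q\min(L_0,L_u)$ is the least total error in testing $P_0$ against $P_u$. The test that asks whether some observation lies within $|u|/2$ of $0$ shows that
$$E_Q\min(L_0,L_u)\le(K+1)\Pr(|Y|\ge|u|/2)+N|u|.$$
The integral of this bound over $|u|\le u_0$ is at most
$$4(K+1)E|Y|+Nu_0^2\le CKw+Cw\,\frac Ka\log(2+2Ka)\le CK^2w.$$
Since $R\asymp K$ here, (7) gives (6). ∎

Next we replace $L_0$ by the product $\Lambda=\prod_ig(X_i)$. Under $P_0$, the variable $\log\Lambda$ is distributed as a sum of $K$ copies of $\log g(Y)$ and $N-K$ copies of $\log g(U)$, all independent. Its mean is $\mathcal I$ and its variance is $V$.

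**Lemma 6.** Under $P_0$, $\log L_0=\log\Lambda+O_P(\log(2+R))$.

*Proof.* If $K=N$, then $L_0=\Lambda$. So let $K<N$. Since $E_Q\Lambda=1$, we have $P_0(L_0<\eta\Lambda)\le\eta$ for every $\eta>0$. This gives one direction.

For the other, expand $\Lambda=\prod(1-p+pf(X_i))$ and collect the terms of degree $K$. This gives
$$\frac{L_0}\Lambda=\frac{\Pr(\sum_i\xi_i=K\mid X)}{\Pr(\mathrm{Bin}(N,p)=K)},$$
where, given $X$, the $\xi_i$ are independent Bernoulli variables with means $r_i=pf(X_i)/g(X_i)$. The denominator is at least $c(K(1-p))^{-1/2}$ by Stirling's formula. So $L_0/\Lambda\le C\sqrt K$ always.

By Fourier inversion and the bound $|1-r+re^{it}|\le e^{-r(1-r)(1-\cos t)}$, the numerator is at most $C(\sum r_i(1-r_i))^{-1/2}$. Also $1-r_i\ge(1-p)/(1+a)$. Under $P_0$, the sum $\sum r_i$ has mean $K$ and variance at most $K$. Hence $L_0/\Lambda\le C\sqrt{1+a}$ with probability at least $1-4/K$.

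Together these bounds give $L_0/\Lambda=O_P(\min(K,1+a)^{1/2})$. Finally, $\min(K,1+a)\le C(1+R)$, because $a>2$ implies $R\ge cK$. ∎

Suppose $w\to0$ and $r/\log(2+R)\to\infty$. Lemma 6 and Proposition 5 with $t=e^{r/10}$ give
$$P_0(\log\Lambda>H+r)-o(1)\le T\le P_0(\log\Lambda>H-r)+o(1).\tag{8}$$

**Fluctuations of $\log\Lambda$.** Let $z=a/(1-p)$, so that $\min(1,z)\asymp\min(1,a)$. Up to an additive constant, $\log g$ equals $\bar g=\log(1+zf/F)$.

*Arcs.* Here $\log\Lambda=\mathcal I+(B-EB)\log(1+z)$ with $B\sim\mathrm{Bin}(N-K,\tau)$. Writing $\sigma^2=(N-K)w$, we have
$$V=\sigma^2\log^2(1+z),\qquad R\asymp\sigma^2z\min(1,z).$$
Thus $V\le CR$. This also holds for $K=N$, where $V=0$.

If $\sigma\to\infty$, then $\log\Lambda$ is asymptotically normal. If also $R\to\infty$, then $\log R=o(\sqrt V)$. Indeed, for $z\le1$ we have $V\asymp R$, and for $z>1$ we have $\log(\sigma^2z)=o(\sigma\log(1+z))$.

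*Von Mises densities, with $K\le N/2$ and $\kappa\to\infty$.* For $j=2,3$,
$$\bar g^{\,j}\le Cz\min(1,z)e^{-q},\qquad 0\le\bar g(0)-\bar g\le\min(1,z)\,q.$$
Apply the first bound to $U$ and the second to $Y$. They show that $V$ and the sum of the third absolute central moments are both at most $CR$.

We also have $V\ge cR$. If $z\le1$, then $\operatorname{Var}\bar g(U)\ge z^2\chi/(4F^2)\ge cz^2/F$. If $z>1$, then $\operatorname{Var}\bar g(Y)\ge c$, because the events $\{q(Y)\le1\}$ and $\{q(Y)\ge2\}$ both have probability bounded below. So $V\asymp R$, and Lyapunov's theorem gives asymptotic normality when $R\to\infty$.

**A threshold criterion.** In both cases, (8) with $r=|\mathcal I-H|/2$ and Chebyshev's inequality show that, when $w\to0$,
$$\frac{\mathcal I-H}{\sqrt{1+R}}\to+\infty\ \Longrightarrow\ T\to1,\qquad \frac{\mathcal I-H}{\sqrt{1+R}}\to-\infty\ \Longrightarrow\ T\to0.\tag{9}$$

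**Proof of Theorem 1(a).** If $R\to\infty$, choose $r$ with $\log R\ll r\ll\sqrt V$. Then (8) and asymptotic normality give the result.

If $R=O(1)$, the hypotheses force $a\to0$. Then $\mathcal I\le Np^2\chi\le CR$ and $V\le CR$, while $H\to\infty$. So the claimed expression tends to $0$, and so does $T$ by (9). ∎

**Nearly full arcs.** Let $\delta=1-\tau\to0$ and $K\le N$. Define
$$G=G(N,K)=K+(N-K)\log(1-K/N)\in\Big[\frac{K^2}{2N},\frac{K^2}N\Big].$$
Then
$$\mathcal I=N\big[(1-p)\delta\log(1-p)+(\tau+p\delta)\log(1+p\delta/\tau)\big]\sim G\delta,$$
and $R\asymp G\delta$. So (9) gives
$$T\to1\ \text{ if }\ \liminf\frac{G\delta}{\log(1/\delta)}>1,\qquad T\to0\ \text{ if }\ \limsup\frac{G\delta}{\log(1/\delta)}<1.\tag{10}$$
In particular $T\to0$ if $N\delta=O(1)$. This completes the proof of Theorem 1.

## 6. Growing communities

Throughout this section $k\to\infty$. Put $\ell=\log(en/k)$, so that $(m-1)D^\star=k\ell$ and $D^\star\sim2\ell/k$.

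### 6.1 Proof of Theorem 2(b)

Let $\Gamma=(m-1)(D-D^\star)$. The hypothesis gives $\Gamma\ge\varepsilon k$ and $m\min(1,D)\le C\Gamma$.

Take $\lceil m^2F\rceil$ equally spaced phases. Reject if some grid phase $\theta$ and some $k$-set $A$ satisfy
$$\prod_{e\subset A}f_\theta(X_e)>e^{mD-\Gamma/2}.$$
By Markov's inequality, (4) and $\binom nk\le e^{k\ell}$, the false alarm probability is at most $Cm^2e^{-\Gamma/2}\to0$.

Moving the true phase to the grid costs at most $1/m$ in total variation. By (4) and Chebyshev's inequality, the miss probability is therefore at most $1/m+Cm\min(1,D)/\Gamma^2\to0$. ∎

### 6.2 Two overlap estimates

Let
$$Z=|S\cap S'|,\qquad J=\tbinom Z2,\qquad \mu=EZ=k^2/n,\qquad \bar J=EJ=m^2/M.$$
Then $\bar J=\frac12\mu^2(1+O(1/k))$, and a union bound gives
$$\Pr(Z=s)\le\tbinom ks(k/n)^s\le\min\big\{e^{2k-s\ell},\,(e\mu/s)^s\big\}.\tag{11}$$

The first lemma removes large overlaps. Truncating on subsets of the planted set is an idea from [6, 2]. We apply it after averaging over the phase, which produces the denominator $m-1$ in $D^\star$.

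**Lemma 7.** Let $k=o(n)$ and $D\le D^\star-\varepsilon v$. For each fixed $\eta\in(0,1)$ there is $0\le\tilde L\le L$ with $E_Q\tilde L\to1$ and
$$E_Q\tilde L^2\le E\Big[\mathbf 1\{Z\le\eta k\}\int\rho^J\Big]+o(1).$$

*Proof.* Let $D'=D^\star-\varepsilon v/2$. By (4), there is a fixed $t\in(0,1]$ with $\int f^{1+t}\le e^{tD'}$.

Let $A\subseteq S$ span $j\ge1$ edges, and let $e_1$ be one of them. Jensen's inequality for the probability measure $f_\theta(X_{e_1})\,d\theta$ gives
$$W_A^{1+t}\le\int f_\theta(X_{e_1})\prod_{e\subset A,\ e\ne e_1}f_\theta(X_e)^{1+t}\,d\theta.$$
Hence $E_{P_S}W_A^t=E_QW_A^{1+t}\le e^{t(j-1)D'}$.

Let $\mathcal G_S$ be the event that
$$\log W_A\le\Big(\tbinom{|A|}2-1\Big)D'+\frac{2k}t\qquad\text{for all }A\subseteq S\text{ with }|A|>\eta k.$$
By Markov's inequality, $P_S(\mathcal G_S^c)\le2^ke^{-2k}$. So $\tilde L=E_S[W_S\mathbf 1_{\mathcal G_S}]$ has mean $1-o(1)$.

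Drop the indicator of $\mathcal G_{S'}$ and integrate out the edges not inside $S$. This gives
$$E_Q\tilde L^2\le E_{S,S'}E_Q[W_S\mathbf 1_{\mathcal G_S}W_{S\cap S'}].$$
For $Z\le\eta k$, bound the inner expectation by $\int\rho^J$. For $Z=s>\eta k$, use the bound defining $\mathcal G_S$, together with $\binom s2-1\le\frac sk(m-1)$. By (11), these overlaps contribute at most
$$k\exp\big(2k+2k/t-\tfrac12\eta\varepsilon(m-1)v\big).$$
This tends to $0$, since $(m-1)v/k=\min((m-1)/k,\ell)\to\infty$. ∎

The second lemma shows that the remaining overlaps can be replaced by their mean.

**Lemma 8.** Let $n^{1/3}<k=o(n)$ and fix $\eta\in(0,1]$. Suppose $x\ge0$ satisfies $\limsup x\eta k/\ell<2$ and $x\bar J=O(\log n)$. Then
$$E\big[e^{x|J-\bar J|}\,\mathbf 1\{Z\le\eta k\}\big]\le1+o(1).$$

*Proof.* Let $s_0=e^3(\mu+\log n)$. We have
$$x\mu^{3/2}=(x\mu^2)^{3/4}x^{1/4}=O(k^{-1/4}\log n),$$
and therefore $xs_0^{3/2}\to0$.

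On $\{Z\le s_0\}$,
$$x|J-\bar J|\le Cxs_0(|Z-\mu|+1)=o(1)\cdot\frac{|Z-\mu|+1}{\sqrt{s_0}}.$$
By (3), $Ee^{\pm(Z-\mu)/\sqrt{s_0}}\le e^{\mu/s_0}\le e$. So this event contributes at most $1+o(1)$.

For $s_0<Z=s\le\eta k$ we have $|J-\bar J|\le s^2/2$. By (11), the contribution of $s$ is at most $e^{-s\psi(s)}$, where
$$\psi(s)=\log\frac s{e\mu}-\frac{xs}2.$$
The function $\psi$ is concave, $\psi(s_0)\ge2-o(1)$, and $\psi(\eta k)=\ell-x\eta k/2-O(1)\to\infty$. So $\psi\ge1$ throughout the range. These terms sum to at most $\sum_{s>s_0}e^{-s}\to0$. ∎

### 6.3 Proof of Theorem 2(c)

Randomly permuting the edges turns the community model into the flat model with parameters $(M,m)$. Hence $T_{\rm com}\ge T_{\rm flat}(M,m)$. We may therefore assume that $T_{\rm flat}(M,m)$ converges to a limit less than $1$.

**Case 1: $k\le n^{1/3}$.** By (4), $\log\rho\le\log\rho(0)\le CD\le C\ell/k$. For a small fixed $\eta$, it follows that $\rho^J\le e^{Z\ell/4}$ on $\{Z\le\eta k\}$. Lemma 7 and (3) give
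$$E_Q\tilde L^2\le\exp(\mu e^{\ell/4})+o(1)\to1,$$
because $\mu e^{\ell/4}\le Ck^{7/4}n^{-3/4}\to0$. By (2), $T_{\rm com}\to0$, which proves the claim.

In the remaining cases $k>n^{1/3}$, so $D\le(1-\varepsilon)D^\star\to0$.

**Case 2: von Mises densities.** Here $\kappa\to0$ and $\chi\sim2D=O(\ell/k)$. Let $h^{(n)}=m(f-1)/\sqrt M$. Its squared norm $\chi\bar J$ is bounded, since otherwise $T_{\rm flat}\to1$ along a subsequence by the proof of Theorem 1(d).

We may thus assume $h^{(n)}\to h$, and then $T_{\rm flat}\to E(1-\mathcal L_h)_+$. Since $|\rho-1|\le\chi$,
$$\rho(u)^J\le e^{J(\rho(u)-1)}\le e^{\langle h^{(n)},h^{(n)}_u\rangle}\,e^{\chi|J-\bar J|}.$$

If $k=o(n)$, apply Lemmas 7 and 8 with $x=\chi$ and a small fixed $\eta$. They verify the hypotheses of Lemma 4.

If $k\asymp n$, then $\chi m=O(1)$ and $J/\bar J\to1$ in probability. So $Ee^{\chi|J-\bar J|}\to1$ by bounded convergence, and Lemma 4 applies with $\tilde L=L$.

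In both cases $T_{\rm com}\to E(1-\mathcal L_h)_+$.

**Case 3: arcs.** Let $\delta=1-\tau\le D\to0$. Since $G(M,m)\ge\bar J/2$ and $\lim T_{\rm flat}<1$, (10) forces
$$\delta\bar J=O(\log n).$$
We show that, given the phase, the community and flat alternatives are within $o(1)$ of each other in total variation. Averaging over the phase then proves the claim.

Let $\mathcal H$ be the graph of edges whose labels lie outside the planted arc. The conditional law of the labels given $\mathcal H$ is the same in both models. In both, $\mathcal H$ has $\mathrm{Bin}(M-m,\delta)$ edges. Given that it has $y$ edges:

* in the flat model, $\mathcal H$ is a uniform graph with $y$ edges;
* in the community model, $\mathcal H$ is a uniform graph with $y$ edges, none of them inside the random set $S$.

Suppose first that $k\ge n^{0.9}$. Then $\delta=O(n^{-1.6}\log n)$, so $n^3\delta^2\to0$. In both models $\mathcal H$ is therefore a matching with high probability. By vertex symmetry, all matchings of a given size are equally likely in each model. So the two laws are within $o(1)$.

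Suppose now that $k<n^{0.9}$. By Chebyshev's inequality, with high probability
$$y\le y_0:=(1+\varepsilon/2)M\delta+\log n.$$
For such $y$, the likelihood ratio between the two conditional laws has second moment
$$E\,\frac{\binom{M-2m+J}y\binom My}{\binom{M-m}y^2}=E\prod_{i=0}^{y-1}\Big(1+\frac{J(M-i)-m^2}{(M-m-i)^2}\Big)\le Ee^{x|J-\bar J|},\qquad x=\frac{My_0}{(M-m-y_0)^2}.$$
Here $x\sim y_0/M$. Hence $x\bar J=O(\log n)$ and
$$\limsup xk/\ell\le2(1-\varepsilon)(1+\varepsilon/2)<2.$$
Lemma 8 with $\eta=1$ shows that the second moment is $1+o(1)$, uniformly in $y\le y_0$. So the conditional laws are within $o(1)$. ∎

## 7. Explicit thresholds

Let $\phi(y)=(1+y)\log(1+y)-y$. Let $s(x)=\mathbf 1\{|x|\le\frac12\}$ for arcs and $s(x)=e^{-\pi x^2}$ for von Mises densities.

**Corollary 9 (flat models).** Each threshold below is sharp, in the following sense. If the displayed parameter is asymptotic to a positive constant other than $1$ times the displayed value, then $T\to1$ on the side of stronger signal and $T\to0$ on the other side.

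1. If $1\ll K\ll\log N$: $\ \tau=(K/eN)^{K/(K-1)}$, or $\kappa=\frac e{2\pi}(eN/K)^{2K/(K-1)}$.
2. If $K\sim c\log N$: $\ F=a^\star N/K$, where $a^\star>0$ solves $c\int_{\mathbb R}\phi(a^\star s(x))\,dx=a^\star$.
3. If $\log N\ll K\ll\sqrt N$: $\ \chi=2N\log(N/K^2)/K^2$, where $\chi\sim1/\tau$ or $\chi\sim\sqrt{\pi\kappa}$.
4. If $\sqrt N\ll K\le N$, for arcs: $\ 1-\tau=(\log G)/G$.

Moreover, if $(\log N)^{3/2}\ll K\ll\sqrt N$ and
$$K\sqrt{\chi/N}-\sqrt{2\log(N/K^2)}\to x\in\mathbb R,$$
then $T\to\Phi(x)$.

*Proof.* Item 4 is (10). For the others we use (9) and the identity $\mathcal I=N\int\phi(p(f-1))$.

In items 1 and 2 we have $R\asymp K$ and $\mathcal I=N\int\phi(pf)+O(K^2/N)$.

In item 1, $a\to\infty$. The inequality $0\le\phi(y)-y\log y+y\le2\sqrt y$ gives $\mathcal I=K(\log p+D-1)+o(K)$. Since $H=D+O(1)$,
$$\mathcal I-H=(K-1)D-K\log(eN/K)+o(K).$$
This is $o(K)$ at the displayed value. A constant factor in $\tau$ or $\kappa$ changes it by order $K\gg\sqrt R$.

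In item 2, $f(x/F)/F\to s(x)$. Dominated convergence gives $\mathcal I\sim\frac Ka\int\phi(as)$, while $H\sim\log N$. The function $a^{-1}\int\phi(as)$ increases strictly from $0$ to $\infty$, which gives the claim.

In item 3, put $y=K^2\chi/N$. Then $a\asymp y/K\to0$, and Taylor expansion gives
$$\mathcal I=\tfrac y2(1+O(a)),\qquad V\sim y\asymp R,\qquad H=\log(N/K^2)+\log y+O(1).$$
This proves item 3. If $K\gg(\log N)^{3/2}$, then $ya=o(\sqrt y)$, and Theorem 1(a) gives the final claim. ∎

In the remaining ranges of $K$ the transition is not sharp, and Theorem 1(b) and (d) give its shape.

**Corollary 10 (community models).** Let $k\to\infty$. Say that $D^\star$ is the threshold if $T\to1$ under the hypothesis of Theorem 2(b) and $T\to0$ under that of Theorem 2(c).

1. For arcs, $D^\star$ is the threshold when $k\le(2n)^{2/3}$. When $(2n)^{2/3}<k\le n$, the sharp threshold is $1-\tau=(\log G)/G$ with $G=G(M,m)$.
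2. For von Mises densities, $D^\star$ is the threshold when $k^3\log n=o(n^2)$. Whenever $k>n^{1/3}$ and $D\le(1-\varepsilon)D^\star$,
$$T=E\big(1-e^{-b^2/2}I_0(b|\xi|)\big)_++o(1),\qquad b=\frac{k^2\kappa}{2n},$$
where $\xi$ is a standard Gaussian vector in $\mathbb R^2$.

*Proof.* For $k\le n^{1/3}$, Case 1 of Section 6.3 gives $T\to0$ below $D^\star$. So let $k>n^{1/3}$.

For arcs, combine Theorem 2 with (10) and $T_{\rm com}\ge T_{\rm flat}$. The threshold that comes first is decided by comparing $GD^\star/\log(1/D^\star)$ with $1$. For $k=o(n)$ we have $G\sim k^4/(4n^2)$, so
$$\frac{GD^\star}{\log(1/D^\star)}\sim\frac{k^3}{4n^2}\cdot\frac{2\ell}{\log k}.$$
The ratio tends to $0$ if $k\ll n^{2/3}$. It is asymptotic to $k^3/(4n^2)$ if $k\asymp n^{2/3}$. It tends to infinity if $k\gg n^{2/3}$, including when $k\asymp n$.

For von Mises densities, apply Theorems 2(c) and 1(d). Here $h=b(\sqrt2\cos2\pi x+o(1))$, and $\mathcal L_{b\sqrt2\cos2\pi x}=e^{-b^2/2}I_0(b|\xi|)$. Below $D^\star$ we have $b^2=O(k^3\ell/n^2)$, which tends to $0$ when $k^3\log n=o(n^2)$. ∎

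The last column of the table in Section 1 follows by substitution in Corollaries 9 and 10.

## References

1. T. Ameen and B. Hajek, Detecting planted structure in circular data, arXiv:2601.05993 (2026).
2. E. Arias-Castro and N. Verzelen, Community detection in dense random networks, *Ann. Statist.* 42 (2014).
3. R. Arratia, L. Goldstein and F. Kochman, Size bias for one and all, *Probab. Surveys* 16 (2019).
4. M. Brennan, G. Bresler and W. Huleihel, Universality of computational lower bounds for submatrix detection, arXiv:1902.06916 (2019).
5. M. V. Burnashev and I. A. Begmatov, On a problem of detecting a signal that leads to stable distributions, *Theory Probab. Appl.* 35 (1990).
6. C. Butucea and Yu. I. Ingster, Detection of a sparse submatrix of a high-dimensional noisy matrix, *Bernoulli* 19 (2013).
7. H. P. Chan and G. Walther, Detection with the scan and the average likelihood ratio, *Statist. Sinica* 23 (2013).
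8. L. Dümbgen and G. Walther, Multiscale inference about a density, *Ann. Statist.* 36 (2008).
9. B. Hajek, Y. Wu and J. Xu, Information limits for recovering a hidden community, *IEEE Trans. Inform. Theory* 63 (2017).
10. W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* 58 (1963).
11. Yu. I. Ingster, Some problems of hypothesis testing leading to infinitely divisible distributions, *Math. Methods Statist.* 6 (1997).
12. Yu. I. Ingster and I. A. Suslina, On detection of a signal of known shape in multi-channel system, *J. Math. Sci.* 127 (2005).
13. C. Rivera and G. Walther, Optimal detection of a jump in the intensity of a Poisson process or in a density with likelihood ratio statistics, *Scand. J. Statist.* 40 (2013).
14. *Optimal detection of planted stars via a random energy model*, arXiv:2602.15585 (2026).
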